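\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fH}{\mathfrak{H}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\title[A short proof of the quasi-derivation relation]{A short self-contained proof of the quasi-derivation relation for multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the quasi-derivation relation, conjectured by Kaneko and first proved by Tanaka, directly from the series defining multiple zeta values. In a representation of $\Q\langle x,y\rangle$ by triangular matrices, $\partial_1$ becomes a multiplication and $\theta^{(c)}$ becomes a first-order differential operator. Their iterated commutators are therefore multiplications, and the relation follows from a moment formula and dominated convergence. Neither Kawashima's relation nor any other relation among multiple zeta values is assumed.
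\end{abstract}

\maketitle

\section{Introduction}

Let $\fH=\Q\langle x,y\rangle$, $z=x+y$ and $\fH^0=\Q+x\fH y$. Let $Z\colon\fH^0\to\mathbb R$ be the linear map with
\[
Z(x^{k_1-1}y\cdots x^{k_r-1}y)=\zeta(k_1,\dots,k_r)=\sum_{m_1>\dots>m_r>0}\frac1{m_1^{k_1}\cdots m_r^{k_r}}\qquad(k_1\ge2).
\]
The value of $Z(1)$ plays no role. Let $\partial_1$ be the derivation of $\fH$ with $\partial_1(x)=xy$ and $\partial_1(y)=-xy$, and let $H$ be the derivation that multiplies each word by its length. For $c\in\Q$, the linear map $\theta=\theta^{(c)}$ on $\fH$ is defined by
\begin{equation}\label{eq:theta}
\theta(u)=\tfrac12(uz+zu)\quad(u=x,y),\qquad
\theta(ww')=\theta(w)w'+w\theta(w')+c\,\partial_1(w)H(w').
\end{equation}
Writing $\ad(\theta)(P)=\theta P-P\theta$, the quasi-derivations are
\[
\partial_n^{(c)}=\frac1{(n-1)!}\ad(\theta)^{n-1}(\partial_1)\qquad(n\ge1).
\]

\begin{theorem}[Tanaka \cite{T}]
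For every $n\ge1$ and every $c\in\Q$, the operator $\partial_n^{(c)}$ maps $\fH^0$ into itself, and $\partial_n^{(c)}(\fH^0)\subset\ker Z$.
\end{theorem}

\subsection*{Previous proofs}
The case $c=0$ is the derivation relation of Ihara, Kaneko and Zagier \cite{IKZ}. The general case was conjectured by Kaneko \cite{Kan}. Tanaka's proof first shows, by a nested induction, that the $\partial_n^{(c)}$ commute. A second induction shows that each is conjugate to a multiplication for the harmonic product. This reduces the theorem to the linear part of Kawashima's relation \cite{Kaw}.

The simplest proof I know in the literature is that of Kaneko, Murahara and Murakami \cite{KMM}. They work with a twist $\diamond$ of the harmonic product. After three lemmas, they prove by induction on pairs of words that a modification $\tilde\theta$ of $\theta$ is a derivation for $\diamond$. From this they express $\partial_n^{(c)}$ as a $\diamond$-multiplication, and they too conclude by citing Kawashima's relation.

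Kawashima's relation is itself a substantial theorem. Its original proof uses the analytic theory of Newton series \cite{Kaw}; see also \cite{Y2}. Later proofs use the regularized double shuffle relations and duality \cite{KY}, the regularization of Hurwitz-type multiple zeta values \cite{KXY}, or connected sums for modified multiple harmonic sums \cite{HMSW}.

\subsection*{What is new}
The proof below simplifies both the reduction and the theorem to which one reduces.

\begin{enumerate}
\item We realize $\theta$, up to a multiplication operator, as an explicit derivation of an ordinary polynomial ring, given in \eqref{eq:D}. This is checked by induction on a single word, with a one-line induction step. It replaces the harmonic product, the product $\diamond$, and the proof that $\tilde\theta$ is a derivation.
\item We replace the appeal to Kawashima's relation by an elementary moment formula (Section~\ref{sec:moments}) and a limit argument of a few lines (Section~\ref{sec:end}). Together they also reprove the linear part of Kawashima's relation.
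\end{enumerate}

The only outside results used are the convergence of the series $\zeta(k_1,\dots,k_r)$, the Fubini--Tonelli theorem, and monotone and dominated convergence.

Several ideas are inherited. That $\partial_n^{(c)}$ is a multiplication in disguise is due to \cite{T}, and that a derivation explains this is due to \cite{KMM}. Our matrix entries are a version of Hoffman's realization of words as quasi-symmetric functions \cite{H}. The integrals in Section~\ref{sec:moments} and their reflection symmetry are Yamamoto's \cite{Y1}. Everything we need is proved here.

\medskip
From now on fix $n$ and $c$, and write $\partial=\partial_n^{(c)}$.

\section{Triangular matrices}\label{sec:matrices}

Let $A=\Q[t_0,t_1,t_2,\dots]$ and $h_i=t_1+\dots+t_i$, with $h_0=0$. Let $w\mapsto[w]$ be the algebra homomorphism from $\fH$ to lower triangular matrices over $A$, indexed by $i,j\ge0$, given by
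\[
[x]_{ij}=t_i\quad(i\ge j),\qquad [y]_{ij}=-t_i\quad(i>j),
\]
all other entries being $0$. Then $[z]=\diag(t_0,t_1,\dots)$. Put $S_N(w)=[w]_{N0}$ for $N\ge0$.

\emph{The polynomials $S_N(w)$ determine $w$.} Indeed, the words in $y$ and $z$ form a basis of $\fH$, and
\begin{equation}\label{eq:monomial}
S_N(z^{k_1-1}y\cdots z^{k_r-1}y\,z^k)=(-1)^r\,t_0^k\sum_{N=m_1>\dots>m_r>0}t_{m_1}^{k_1}\cdots t_{m_r}^{k_r},
\end{equation}
where for $r=0$ the sum means $\delta_{N0}$. So the coefficient of this basis word in $w$ is $(-1)^r$ times the coefficient of $t_r^{k_1}\cdots t_1^{k_r}t_0^k$ in $S_r(w)$.

It is convenient to put $\eta(w)=\theta(w)-\frac12(zw+wz)$. By \eqref{eq:theta} we have $\theta(1)=0$, $\eta(1)=-z$, $\eta(x)=0$, and
\begin{equation}\label{eq:eta}
\eta(wu)=\bigl(\eta(w)+wz+c\,\partial_1(w)\bigr)u\qquad(w\in\fH,\ u=x,y).
\end{equation}
For $N\ge0$, let $D_N$ be the derivation of $A$ with
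\begin{equation}\label{eq:D}
D_N(t_i)=\bigl(t_i+c(h_i-h_N)\bigr)\,t_i\qquad(i\ge0).
\end{equation}

\begin{lemma}\label{lem:rep}
For all $w\in\fH$ and all $i,j,N\ge0$,
\[
\textup{(a)}\quad[\partial_1w]_{ij}=(h_j-h_i)[w]_{ij},\qquad\qquad
\textup{(b)}\quad[\eta w]_{Nj}=(D_N-t_N)[w]_{Nj}.
\]
\end{lemma}

\begin{proof}
(a) The right side is the commutator of $[w]$ with $\diag(h_0,h_1,\dots)$, so both sides obey the Leibniz rule in $w$. They agree for $w=x$ and $w=y$, because for $i\ge j$
\[
[xy]_{ij}=-t_i\sum_{i\ge m>j}t_m=(h_j-h_i)\,t_i .
\]

(b) For $w=1$ both sides equal $-t_N\delta_{Nj}$. Suppose that (b) holds for $w$, and let $u$ be $x$ or $y$. By (a), and by \eqref{eq:D} together with $[u]_{mj}\in\{0,\pm t_m\}$,
\[
[wz+c\,\partial_1w]_{Nm}\,[u]_{mj}=\bigl(t_m+c(h_m-h_N)\bigr)[w]_{Nm}\,[u]_{mj}=[w]_{Nm}\,D_N[u]_{mj}.
\]
Hence \eqref{eq:eta} gives
\[
[\eta(wu)]_{Nj}=\sum_m\Bigl(\bigl((D_N-t_N)[w]_{Nm}\bigr)[u]_{mj}+[w]_{Nm}\,D_N[u]_{mj}\Bigr)=(D_N-t_N)[wu]_{Nj}.\qedhere
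\]
\end{proof}

\begin{proposition}\label{prop:mult}
Put $q_N=-D_N^{\,n-1}(h_N)/(n-1)!$. Then
\begin{equation}\label{eq:mult}
S_N(\partial w)=q_N\,S_N(w)\qquad(w\in\fH,\ N\ge0).
\end{equation}
Moreover, $\partial$ maps $\Q x+x\fH y$ into $x\fH y$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rep} and the identity $S_N(zw+wz)=(t_N+t_0)S_N(w)$,
\[
S_N\,\partial_1=-h_NS_N,\qquad S_N\,\eta=(D_N-t_N)S_N,\qquad S_N\,\theta=\bigl(D_N+\tfrac12(t_0-t_N)\bigr)S_N .
\]
For $g,q\in A$, the commutator of $D_N+g$ with multiplication by $q$ is multiplication by $D_N(q)$. Applying this $n-1$ times proves \eqref{eq:mult}.

The same argument proves \eqref{eq:mult} with $\ad(\eta)^{n-1}(\partial_1)/(n-1)!$ in place of $\partial$. Since the $S_N$ determine an element of $\fH$, this operator equals $\partial$. Now $\partial_1$ preserves both $\fH y$ and $x\fH$. So does $\eta$, by \eqref{eq:eta}: directly for $\fH y$, and by induction on the length, starting from $\eta(x)=0$, for $x\fH$. Hence $\partial_1$ and $\eta$ preserve $x\fH\cap\fH y=x\fH y$. They also send $x$ into $x\fH y$. The same is then true of $\partial$.
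\end{proof}

For $N\ge1$, let $s_N(w)\in\Q$ be the value of $-S_N(w)$ at $t_0=0$ and $t_m=1/m$ $(m\ge1)$. Since $S_N(x)=t_N$, equation \eqref{eq:mult} gives $t_NS_N(\partial w)=S_N(\partial x)S_N(w)$. Therefore
\begin{equation}\label{eq:product}
s_N(\partial w)=-N\,s_N(\partial x)\,s_N(w)\qquad(N\ge1).
\end{equation}
For $w\in\fH y$ we have $S_0(w)=0$, so the definition of the matrices gives
\begin{equation}\label{eq:rec}
s_N(y)=\frac1N,\qquad s_N(zw)=\frac1N\,s_N(w),\qquad s_N(xw)=\frac1N\sum_{m=1}^Ns_m(w)\qquad(w\in\fH y).
\end{equation}

\section{A moment formula}\label{sec:moments}

The next lemma says that $Z(w)$ is the value of $s_N(w)$ ``at $N=0$''. The theorem will be the case ``$N=0$'' of \eqref{eq:product}.

\begin{lemma}\label{lem:moment}
For each $w\in x\fH y$ there is a function $f_w\in L^1(0,1)$ such that
\[
\int_0^1a^Nf_w(a)\,da=s_N(w)\quad(N\ge1),\qquad\qquad\int_0^1f_w(a)\,da=Z(w).
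\]
\end{lemma}

\begin{proof}
The elements $u_1\cdots u_ky$, with $k\ge0$ and $u_i\in\{x,z\}$, form a basis of $\fH y$. Attach to them nonnegative functions on $(0,1)$ by
\[
\rho_y(a)=1,\qquad \rho_{zw}(a)=\int_a^1\rho_w(b)\,\frac{db}{b},\qquad \rho_{xw}(a)=\int_0^a\rho_w(b)\,\frac{db}{1-b}.
\]
Exchanging the order of integration gives, for $N\ge1$,
\begin{align*}
\int_0^1a^{N-1}\rho_{zw}(a)\,da&=\frac1N\int_0^1b^{N-1}\rho_w(b)\,db,\\
\int_0^1a^{N-1}\rho_{xw}(a)\,da&=\frac1N\int_0^1\frac{1-b^N}{1-b}\,\rho_w(b)\,db=\frac1N\sum_{m=1}^N\int_0^1b^{m-1}\rho_w(b)\,db .
\end{align*}
The case $N=1$ shows that all these functions have integral $1$. Extend $w\mapsto\rho_w$ linearly to $\fH y$. Comparison with \eqref{eq:rec} shows that
\[
\int_0^1a^{N-1}\rho_w(a)\,da=s_N(w)\qquad(w\in\fH y,\ N\ge1).
\]

The reflection $a\mapsto1-a$ fixes $\rho_y$ and interchanges the rules defining $\rho_{zw}$ and $\rho_{xw}$. So the numbers $\sigma_N(w)=\int_0^1(1-a)^{N-1}\rho_w(a)\,da$ satisfy \eqref{eq:rec} with $x$ and $z$ interchanged. As $y=z-x$, this gives
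\[
\sigma_N(y)=\frac1N,\qquad\sigma_N(xw)=\frac1N\,\sigma_N(w),\qquad\sigma_N(yw)=\frac1N\sum_{m=1}^{N-1}\sigma_m(w)\qquad(w\in\fH y).
\]
It follows that
\[
\sigma_N(x^{k_1-1}y\cdots x^{k_r-1}y)=\sum_{N=m_1>\dots>m_r>0}\frac1{m_1^{k_1}\cdots m_r^{k_r}},
\]
and so $\sum_{N\ge1}\sigma_N(w)=Z(w)$ for all $w\in x\fH y$.

Now let $w$ be one of our basis elements that begins with $x$. Since $\rho_w\ge0$ and $\sum_{N\ge1}(1-a)^{N-1}=1/a$, monotone convergence gives
\[
\int_0^1\rho_w(a)\,\frac{da}{a}=Z(w)<\infty .
\]
These basis elements span $x\fH y$. Hence $f_w(a)=\rho_w(a)/a$ has the required properties for every $w\in x\fH y$.
\end{proof}

\section{Proof of the theorem}\label{sec:end}

Since $\theta(1)=\partial_1(1)=0$, we have $\partial(1)=0$. So let $w\in x\fH y$. By Proposition~\ref{prop:mult}, the elements $\partial w$ and $\partial x$ also lie in $x\fH y$. By Lemma~\ref{lem:moment}, equation \eqref{eq:product} says that
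\begin{equation}\label{eq:test}
\int_0^1p(a)\,f_{\partial w}(a)\,da=-\int_0^1\!\!\int_0^1ab\,p'(ab)\,f_{\partial x}(a)\,f_w(b)\,da\,db
\end{equation}
for $p(a)=a^N$, $N\ge1$. By linearity, \eqref{eq:test} holds for every polynomial $p$ with $p(0)=0$.

Take $p(a)=1-(1-a)^M$. For $0<a<1$, both $p(a)$ and $a\,p'(a)=Ma(1-a)^{M-1}$ lie in $[0,1]$; the latter is one term of the binomial expansion of $(a+(1-a))^M$. As $M\to\infty$, we have $p(a)\to1$ and $a\,p'(a)\to0$. By dominated convergence, the left side of \eqref{eq:test} tends to $\int_0^1f_{\partial w}(a)\,da=Z(\partial w)$, and the right side tends to $0$. Hence $Z(\partial w)=0$. \qed

\section{Two by-products}

Neither of the following facts was used above. Both are ingredients of Tanaka's proof, and here they come out as consequences.

\subsection*{Commutativity}
By \eqref{eq:mult}, each quasi-derivation multiplies $S_N(w)$ by an element of the commutative ring $A$ that does not depend on $w$. Since the $S_N$ determine an element of $\fH$, the operators $\partial_n^{(c)}$ and $\partial_m^{(c')}$ commute for all $n,m,c,c'$.

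\subsection*{The linear part of Kawashima's relation}
Let $\varepsilon$ be the automorphism of $\fH$ with $\varepsilon(x)=z$ and $\varepsilon(y)=-y$. For $w=x^{k_1-1}y\cdots x^{k_r-1}y$, equations \eqref{eq:monomial} and \eqref{eq:rec} give
\[
-N\,s_N\bigl(x\varepsilon(w)\bigr)=\sum_{N\ge m_1>\dots>m_r>0}\frac1{m_1^{k_1}\cdots m_r^{k_r}} .
\]
These truncated sums multiply according to the harmonic product $*$ of \cite{H}. So for $v,w\in\fH y$,
\[
s_N\bigl(x\varepsilon(v*w)\bigr)=-N\,s_N\bigl(x\varepsilon(v)\bigr)\,s_N\bigl(x\varepsilon(w)\bigr).
\]
This has the same form as \eqref{eq:product}, and the argument of Section~\ref{sec:end} gives $Z\bigl(x\varepsilon(v*w)\bigr)=0$. This is the statement that \cite{T} and \cite{KMM} quote from \cite{Kaw}.

\end{document}
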